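\documentclass[a4paper,11pt]{article}
\usepackage{jinstpub}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\newtheorem{proposition}{Proposition}
\newcommand{\dm}{|\Delta m^2_{31}|}
\newcommand{\sinc}{\mathop{\rm sinc}\nolimits}

\title{Neutrino mass splitting determination at INO-ICAL using track, hit and range information: an analytic study}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study how the precision of INO-ICAL on $\dm$ can be improved beyond that of analyses based on track momentum, track direction and hadron hits.
For an explicit two flavor model of the interaction and the detector, we derive a closed expression for the sensitivity, summed over all hit multiplicities.
It shows that muons of 3--10 GeV carry much more information than present analyses extract.
To recover it, we bin uniformly in inverse momentum and add a fourth variable, the range of stopping tracks.
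At leading order in the contrast of the oscillation pattern, the uncertainty falls by $52\%$ relative to the 3-variable scheme of Datta, Singh and Uma Sankar, and by $18\%$ relative to the scheme behind the best published ICAL forecast.
When all orders are kept, the two reductions are at least $36\%$ and $10\%$.
Applied to that forecast, the gain would take the 10-year precision from $2.57\%$ to $(2.1-2.3)\%$.
These are model results and have not been tested in a detector simulation.}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

Super-Kamiokande established the oscillation of atmospheric neutrinos through their zenith angle distribution \cite{SK98}, and later resolved the first minimum of the survival probability in $L/E$ \cite{SK04}.
The depth of the oscillation pattern is set by $\theta_{23}$ and its position by $\dm$.
A precise value of the mass splitting therefore needs a good estimate of the oscillation phase in each event.

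The Iron Calorimeter (ICAL) proposed for the India-based Neutrino Observatory (INO) is a 50 kton magnetized detector of size $48\times16\times14.4$ m$^3$ \cite{ICAL,Rebin}.
Its iron plates are 5.6 cm thick, and the 4 cm gaps between them hold resistive plate chambers (RPCs).
A charged current $\nu_\mu$ or $\bar\nu_\mu$ interaction leaves a muon track and some hadron hits.
The curvature of the track gives the muon momentum to $(9-14)\%$ \cite{Chatterjee}.
The number of hits gives the hadron energy to $85\%$ at 1 GeV \cite{Devi13}.

Devi et al.\ \cite{Devi14} showed that hadron energy, used as a third variable, improves the precision on $\dm$.
Mohan and Indumathi \cite{MI} extended the muon energy range and obtained $2.57\%$, the best ICAL forecast for normal hierarchy known to us.
Both studies smeared generator level quantities.
Rebin et al.\ \cite{Rebin} used fully reconstructed tracks instead.
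Datta, Singh and Uma Sankar \cite{DSU} added the non-track hits to such an analysis and reduced the uncertainty by about $30\%$.
The 10-year results are collected in table \ref{tab:pub}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Study & Detector response & 2-variable & 3-variable\\
\hline
Ref.\ \cite{Devi14} & smearing & $5.4\%$ & $2.9\%$\\
Ref.\ \cite{MI} & smearing & $4.0\%$ & $2.57\%$\\
Ref.\ \cite{DSU} & full reconstruction & $9.8\%$ & $7.3\%$\\
\hline
\end{tabular}
\caption{\label{tab:pub}Published precision on the mass splitting for a 10-year exposure, defined as one quarter of the $2\sigma$ range divided by the input value.}
\end{table}

In this work, we calculate where the information on $\dm$ lies and use the answer to construct a 4-variable analysis.
Its ingredients are known.
Events of low inelasticity have long been recognized as the best probes of $L/E$ \cite{HD}, and binning in $1/p$ follows the logic of $L/E$ analyses \cite{SK04}.
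MINOS measures stopping muons by range and separates events by resolution \cite{Blake}.
Track length was used in an early ICAL study \cite{Samanta}.
It was set aside in ref.\ \cite{Chatterjee} because of dead spaces, and the forecasts of table \ref{tab:pub} rest on curvature fits.
Our contributions are the closed form in eq.\ (\ref{eq:W}), the bound on the gain in eq.\ (\ref{eq:gain}), and the resulting improvement over the schemes of refs.\ \cite{MI,DSU}.
No simulation was run.
All our numbers were evaluated by hand from the formulas below.

\section{Methodology}

\subsection{Event sample}
\label{sec:sample}

We use two flavor vacuum oscillations,
\begin{equation}
P_{\mu\mu}=1-\frac A2+\frac A2\cos t\Phi,\qquad \Phi=\frac{K\cos\theta_\nu}{E_\nu}.
\end{equation}
Here $A=\sin^22\theta_{23}$ has true value 1, $\theta_\nu$ is the nadir angle, and $t$ is the ratio of $\dm$ to its true value of $2.32\times10^{-3}$ eV$^2$.
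With $L=2R_\oplus\cos\theta_\nu$, we have $K=75$ GeV.
For an up-going track with reconstructed momentum $p$ and nadir angle $\theta$, we write
\begin{equation}
c=\cos\theta,\qquad s=\sin\theta,\qquad \kappa=K/p,\qquad \phi=\kappa c .
\end{equation}

The un-oscillated tracks are taken to be isotropic, with spectrum $N_0\,dp\,dc/p^2$.
Ref.\ \cite{Devi14} finds about 9000 such tracks between 1 and 11 GeV in 10 years, including efficiencies.
This fixes $N_0=4950$ GeV, so that
\begin{equation}
dN=\frac{N_0}{K}\,d\kappa\,dc=66\,d\kappa\,dc .
\label{eq:rate}
\end{equation}

Let $y=E_{\rm had}/E_\nu$.
Let $\alpha$ be the angle between neutrino and muon, $\psi$ its azimuth, and $\delta$ the fractional error in $1/p$.
To first order in these quantities, the true phase is
\begin{equation}
\Phi=\phi\,(1-y)+\kappa s\,\alpha\cos\psi+\lambda\phi\,\delta ,
\label{eq:phase}
\end{equation}
with $\lambda=1$.
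At fixed hadron energy, however, the exact coefficient of $\delta$ is $\phi(1-y)^2$.
To avoid overstating the effect of momentum errors we set $\lambda=0.8$, which corresponds to $y\approx0.1$.
The model consists of eqs.\ (\ref{eq:rate}) and (\ref{eq:phase}) and the following assumptions at given $p$ and $c$.
\begin{itemize}
\item The inelasticity is exponentially distributed with mean $\bar y$.
\item At given $y$, the momentum transfer $Q^2=p^2\alpha^2$ is exponentially distributed with mean $Q_0^2+Q_1py$, and $\psi$ is uniform.
\item At given $y$, the effective number of hadron hits $n$ is an independent Poisson variable with mean $hpy$.
\item The error $\delta$ is an independent Gaussian variable of width $\epsilon$.
\end{itemize}
The inputs are listed in table \ref{tab:inputs}.
They enter through
\begin{equation}
u=\bar y\phi,\qquad g=\frac{\bar yQ_1\kappa^3s^2}{4K},\qquad q=\frac{Q_0^2\kappa^4s^2}{2K^2},\qquad m=h\bar yp,\qquad b=1+m,
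\label{eq:defs}
\end{equation}
where $m$ is the mean number of hits.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|}
\hline
Input & Value & Origin\\
\hline
$\epsilon_C$ (curvature), $p>7.5$ GeV & 0.10 & resolution at 10 GeV \cite{ICAL}\\
$\epsilon_C$ (curvature), $p<7.5$ GeV & 0.12 & resolution at 5 GeV \cite{Devi14}\\
$h$ & 1.4 GeV$^{-1}$ & $85\%$ resolution at 1 GeV \cite{Devi13}\\
$\epsilon_R$ (range) & 0.05 & assumed; a few percent in MINOS \cite{Blake}\\
$\bar y$ & 0.3 & assumed\\
$Q_0^2$ & 0.25 GeV$^2$ & assumed; form factor scale\\
$Q_1$ & 0.4 GeV & assumed; $2M_Nx_{\rm Bj}$ at $x_{\rm Bj}\approx0.2$\\
\hline
\end{tabular}
\caption{\label{tab:inputs}Inputs of the model.}
\end{table}

\subsection{Variables for analysis}
\label{sec:vars}

The first three variables are $\kappa$, $c$ and $n$.
The fourth is the range of the track.
When the range is reliable, we take the momentum from it and place the event in a separate sample.

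Ref.\ \cite{Chatterjee} warns that the range is unreliable for near-vertical tracks, because part of a track can be hidden in the gaps between RPCs.
We therefore use it only if two conditions hold.
First, the track must end inside the containment volume of ref.\ \cite{Rebin}, whose margins are 1, 0.5 and 0.2 m.
Second, its extrapolation beyond each end must cross an active RPC area in the next layer.
All other events keep their curvature momentum.

We estimate the fraction $f$ of events which pass, treating tracks as straight.
An energy loss of 1.4 GeV per metre of iron gives a track length $\ell\approx1.2\,(p/{\rm GeV})$ m.
Along an axis of length $L_i$ with margin $e_i$, a track with uniformly distributed vertex and displacement $d_i\geq e_i$ is contained with probability $(L_i-e_i-d_i)/L_i$.
With lengths in metres, the product over the three axes is
\[
0.935\,(1-d_x/47)(1-d_y/15.5)(1-d_z/14.2).
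\]
Here $d_z=\ell c$, and both $d_x$ and $d_y$ average to $2\ell s/\pi$ over the azimuth.
We drop the positive term in $d_xd_y$.
The RPCs are 1.84 m wide on a 2 m grid \cite{Chatterjee}, so the second condition costs a factor $(1.84/2)^4=0.716$.
Rounding downwards, we adopt
\begin{equation}
f=\frac23\left(1-\frac{\ell c}{14~{\rm m}}\right)\left(1-\frac{\ell s}{18~{\rm m}}\right),
\label{eq:f}
\end{equation}
with $f=0$ if either bracket is negative.

\subsection{Analysis methods}
\label{sec:methods}

We compare three schemes in the region $3.3<p<20$ GeV, $c>0.2$.
\begin{itemize}
\item \underline{Scheme A} follows ref.\ \cite{DSU}.
The momentum bin edges are 3, 5, 10 and 20 GeV.
Hits are used only below 10 GeV.
\item \underline{Scheme B} follows ref.\ \cite{MI}.
The edges are 3, 3.5, 4, 5, 6, 7, 11, 12.5, 15 and 20 GeV.
Hits are used at all momenta.
\item \underline{Scheme C} is our proposal.
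It has 25 bins of width $0.01$ GeV$^{-1}$ in $1/p$, that is $\Delta\kappa=0.75$.
Hits are used at all momenta.
Its 4-variable version also uses the range.
\end{itemize}
Wherever a scheme uses hits, we credit it with the exact value of $n$ in all directions.
This favors A and B, whose published versions have three and four hadron bins.

By eq.\ (\ref{eq:rate}), events are uniform in $\kappa$ within a bin.
We model a bin of width $\Delta\kappa$ as one more independent error in $\Phi$, uniform over an interval of length $\lambda c\Delta\kappa$.
Direction bins of width 0.05 would lower the sensitivity by at most about $10\%$ anywhere in the region, and we neglect direction binning in all schemes.

\subsection{Systematic errors and \texorpdfstring{$\chi^2$}{chi2} calculation}
\label{sec:chi}

Consider a bin with $\mathcal N$ un-oscillated events.
Define its contrast $D$, phase $\Theta$ and phase slope $a$ by
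\begin{equation}
G(t)=\langle e^{it\Phi}\rangle_{\rm bin},\qquad G(1)=De^{i\Theta},\qquad a={\rm Im}\,\frac{G'(1)}{G(1)} .
\end{equation}
At the true parameters the bin holds $N=\mathcal N(1+D\cos\Theta)/2$ events.
We use the Poisson $\chi^2$ with multiplicative pulls $\xi_l$ \cite{pulls}, and replace the data by their expectation.
To second order, $\Delta\chi^2=\sum(\delta N)^2/N+\sum\xi_l^2$.

The normalization, tilt, direction and hit pulls of ref.\ \cite{DSU} rescale $N$ by slowly varying factors.
A change in $A$ alters only the mean rate and the contrast.
None of these moves $\Theta$, and so
\begin{equation}
\delta N=\frac{\mathcal N}{2}\left[-aD\sin\Theta\;\delta t+\eta_0+\eta_1\cos\Theta\right],
\label{eq:dN}
\end{equation}
where $\eta_0$ and $\eta_1$ are linear in $\delta t$, $\delta A$ and $\xi_l$.

The phase $\Theta$ runs through several periods across the sample.
We therefore replace each term of $\Delta\chi^2$ by its average over $\Theta$.
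This is an approximation, and all results below are subject to it.
It is least accurate at small $\phi$, where little of the gain arises.

The first term of eq.\ (\ref{eq:dN}) is odd in $\Theta$, while the other terms and $N$ are even.
The cross term therefore averages to zero, and the even terms contribute a non-negative amount.
For the first term we use $D^2\sin^2\Theta=(1-D^2\cos^2\Theta)-(1-D^2)$ and $\langle(1+D\cos\Theta)^{-1}\rangle=(1-D^2)^{-1/2}$.
For all values of $\delta A$ and $\xi_l$, this gives
\begin{equation}
\Delta\chi^2\geq I\,(\delta t)^2,\qquad I=\sum_{\rm bins}\frac{\mathcal Na^2}{2}\left(1-\sqrt{1-D^2}\right).
\label{eq:I}
\end{equation}
Equality is reached if the contrasts are left free in the fit.
Thus $I^{-1/2}$ is the relative uncertainty in $\dm$ obtained from the position of the oscillation pattern, after marginalizing over $\theta_{23}$ and the pulls.
We use it to compare the schemes.

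\subsection{Procedure to compare two analyses}
\label{sec:proc}

At leading order in the contrast, $I$ reduces to
\begin{equation}
J=\frac14\sum_{\rm bins}\mathcal Na^2D^2 .
\end{equation}
The higher orders are controlled as follows.

\begin{proposition}
\label{prop:1}
For every analysis, $J\leq I\leq2J$.
If a new analysis leaves $a$ unchanged and does not lower $D$ for any group of events, then $I_{\rm new}-I_{\rm old}\geq J_{\rm new}-J_{\rm old}$, and
\begin{equation}
\frac{I_{\rm new}}{I_{\rm old}}\geq1+\frac{J_{\rm new}-J_{\rm old}}{2J_{\rm old}} .
\label{eq:gain}
\end{equation}
\end{proposition}

\begin{proof}
On $[0,1]$, the function $1-\sqrt{1-x}=x/(1+\sqrt{1-x})$ lies between $x/2$ and $x$, and its derivative is at least $1/2$.
Applying these facts to each term of eq.\ (\ref{eq:I}), with $x=D^2$, gives the first two statements.
Dividing the second by $I_{\rm old}\leq2J_{\rm old}$ gives eq.\ (\ref{eq:gain}).
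\end{proof}

\section{Results}

\subsection{Sensitivity with hit information}
\label{sec:closed}

In the model, the sum over hit multiplicities can be done exactly.

\begin{proposition}
\label{prop:2}
For events with momentum resolution $\epsilon$ and bin width $\Delta\kappa$,
\begin{equation}
J=\frac14\int dN\;W\,T,\qquad T(\epsilon,\Delta\kappa)=e^{-\lambda^2\epsilon^2\phi^2}\,\sinc^2\frac{\lambda c\Delta\kappa}{2},
\label{eq:J}
\end{equation}
where $\sinc x=\sin x/x$ and
\begin{equation}
W=\phi^2e^{-q}\,V\left[(1-Y)^2+rY^2\right],\qquad \frac1V=1+2g+\frac{g^2+u^2}{1+m},
\label{eq:W}
\end{equation}
with $Y=\bar yV(1-g/b)$ and $r=mV/(1+mV)$.
The result for an analysis without hits is obtained by setting $m=0$.
\end{proposition}

\begin{proof}
Put $x=y/\bar y$, which has density $e^{-x}$.
Since $\alpha^2$ is exponential and $\psi$ is uniform, $\alpha\cos\psi$ is Gaussian at given $x$, with variance $(Q_0^2+Q_1py)/2p^2$.
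The angular term of eq.\ (\ref{eq:phase}) therefore has variance $q+2gx$.
The momentum error and the bin width multiply $G$ by the real function
\[
M(t)=e^{-t^2\lambda^2\epsilon^2\phi^2/2}\,\sinc(t\lambda c\Delta\kappa/2),\qquad M(1)^2=T.
\]
Let $w_n$ be the probability of $n$ hits. Then
\begin{align}
w_nG_n(t)&=M(t)\,e^{it\phi-t^2q/2}\int_0^\infty dx\;e^{-x}\,\frac{(mx)^ne^{-mx}}{n!}\,e^{-(itu+t^2g)x}\nonumber\\
&=M(t)\,e^{it\phi-t^2q/2}\,\frac{m^n}{(b+t^2g+itu)^{n+1}} .
\label{eq:Gn}
\end{align}
Setting $t=0$ gives $w_n=m^n/b^{n+1}$.

Let $Z=(b+g)^2+u^2$.
Then $Z/b=m+1/V$, so that $r=mb/Z$ and $1-r=b/(VZ)$.
The modulus and the logarithmic derivative of eq.\ (\ref{eq:Gn}) at $t=1$ give
\begin{align}
w_nD_n^2&=Te^{-q}\,\frac bZ\,r^n=Te^{-q}\,V\,(1-r)r^n,\\
a_n&=\phi-(n+1)\,{\rm Im}\,\frac{2g+iu}{b+g+iu}=\phi-(n+1)\beta,\qquad\beta=\frac{u(b-g)}{Z}.
\label{eq:an}
\end{align}
Under the geometric distribution $(1-r)r^n$, the variable $n+1$ has mean $1/(1-r)$ and variance $r/(1-r)^2$.
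Also $\beta/(1-r)=\phi Y$.
The mean of $a_n^2$ is therefore $\phi^2[(1-Y)^2+rY^2]$, and $\sum_nw_nD_n^2a_n^2=WT$.
For $m=0$ all events have $n=0$, which is the same as not separating them by hits.
\end{proof}

Eq.\ (\ref{eq:W}) shows what the hits do: they divide the term $g^2+u^2$ by $1+m$.
It also shows that the hadron energy does not erase the higher oscillations.
For vertical tracks $g=q=0$, and $W$ approaches $(1+m)/\bar y^2$ at large $\phi$ instead of vanishing.
The cause is the edge of the inelasticity distribution at $y=0$, which makes the contrast fall only as $1/\phi$ while the phase slope grows as $\phi$.
For steep tracks, the information at large $\phi$ is thus lost mainly through $T$, which depends only on how the muon momentum is measured and binned.

In the 4-variable analysis, $T$ is replaced by
\begin{equation}
T_4=(1-f)\,T(\epsilon_C,0.75)+f\,T(\epsilon_R,0.75).
\end{equation}
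The slopes $a_n$ in eq.\ (\ref{eq:an}) do not depend on $\epsilon$ or $\Delta\kappa$, and no bin of scheme B is narrower than 0.75 in $\kappa$.
Proposition \ref{prop:1} then shows that the 4-variable analysis has strictly larger $I$ than scheme B.
This holds for any values of the inputs in table \ref{tab:inputs} with $\epsilon_R<\epsilon_C$.
Only the size of the gain depends on them.

\subsection{Comparison of the 3-variable and the 4-variable analysis methods}
\label{sec:compare}

With the inputs of table \ref{tab:inputs}, eq.\ (\ref{eq:defs}) becomes
\[
u=0.3\,\kappa c,\qquad g=4\times10^{-4}\kappa^3s^2,\qquad q=\kappa^4s^2/45000,\qquad m=31.5/\kappa .
\]
We evaluate eq.\ (\ref{eq:J}) by the midpoint rule on 20 cells of size $3.75\times0.2$, covering $3.75<\kappa<22.5$ and $0.2<c<1$.
All numbers below, including the bounds, refer to this grid.
Each cell holds 49.5 un-oscillated events, so $J=12.375\sum WT$.
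In each cell, $\Delta\kappa$ is the width of the analysis bin containing the midpoint.
The ingredients are given in table \ref{tab:W} and the sums in table \ref{tab:sums}.

As an example, take $\kappa=13.125$ and $c=0.9$.
Here $u=3.544$, $g=0.172$, $q=0.125$ and $m=2.4$, which give $V=0.198$, $Y=0.056$ and $W=21.7$.
The Gaussian factor in $T$ is 0.276 for curvature and 0.800 for range, and $f=0.311$.
The bin factors for A, B and C are 0.025, 0.758 and 0.976.
This cell contributes 0.15 in scheme A, 4.55 in scheme B and 9.32 in the 4-variable analysis.
Scheme A loses almost everything here, because its $(5,10)$ GeV bin spans nearly a full oscillation.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$\kappa$ & $p$ (GeV) & $c=0.3$ & $c=0.5$ & $c=0.7$ & $c=0.9$ & $\Delta\kappa_A$ & $\Delta\kappa_B$\\
\hline
5.625 & 13.3 & 1.46 (1.28) & 3.97 (3.04) & 7.56 (4.84) & 12.1 (6.36) & 3.75 & 1.00\\
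9.375 & 8.0 & 2.76 (2.35) & 7.34 (4.79) & 13.6 (6.83) & 21.0 (8.47) & 7.5 & 3.90\\
13.125 & 5.7 & 2.27 (1.76) & 6.32 (3.81) & 12.6 (5.99) & 21.7 (8.53) & 7.5 & 2.50\\
16.875 & 4.4 & 0.75 (0.53) & 2.58 (1.52) & 6.89 (3.38) & 17.1 (7.12) & 10 & 3.75\\
20.625 & 3.6 & 0.08 (0.05) & 0.41 (0.24) & 1.99 (1.03) & 10.5 (4.72) & 10 & 2.68\\
\hline
\end{tabular}
\caption{\label{tab:W}The function $W$ at the cell midpoints, with its value without hits in brackets, and the bin widths of schemes A and B.}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
 & \multicolumn{5}{c|}{$\sum_cWT$ at $p$ (GeV)} & & &\\
\cline{2-6}
Method & 13.3 & 8.0 & 5.7 & 4.4 & 3.6 & Total & $J$ & $J^{-1/2}$\\
\hline
A, 2-variable & 9.4 & 4.5 & 2.8 & 0.4 & 0.0 & 17.2 & 213 & $6.9\%$\\
A, 3-variable & 9.4 & 6.9 & 4.5 & 0.7 & 0.1 & 21.5 & 266 & $6.1\%$\\
\hline
B, 2-variable & 13.5 & 11.5 & 8.0 & 2.1 & 0.4 & 35.5 & 440 & $4.8\%$\\
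B, 3-variable & 21.6 & 21.0 & 15.3 & 4.0 & 0.8 & 62.7 & 776 & $3.6\%$\\
\hline
C, 3-variable & 21.9 & 32.1 & 17.7 & 5.8 & 0.9 & 78.5 & 971 & $3.2\%$\\
C, 4-variable & 21.9 & 33.9 & 23.5 & 11.2 & 3.9 & 94.4 & 1168 & $2.9\%$\\
\hline
\end{tabular}
\caption{\label{tab:sums}Sensitivity of the different methods in the model, for a 10-year exposure. Totals were formed before rounding.}
\end{table}

At leading order, the 4-variable analysis lowers the uncertainty by $1-\sqrt{21.5/94.4}=52\%$ relative to the 3-variable scheme A.
Relative to the 3-variable scheme B, the reduction is $1-\sqrt{62.7/94.4}=18\%$.
These ratios do not depend on the exposure or on $N_0$.

We now keep all orders in the contrast.
For scheme B, eq.\ (\ref{eq:gain}) gives
\begin{equation}
\frac{I_4}{I_B}\geq1+\frac{94.4-62.7}{2\times62.7}=1.25,
\end{equation}
so the uncertainty falls by at least $10\%$.
For scheme A, the increment bound of proposition \ref{prop:1} applies below 10 GeV, where both analyses use hits.
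In units of 12.375, it gives $72.4-12.1=60.3$.
Above 10 GeV we use $I_4\geq J_4$ and $I_A\leq2J_A$, which give $21.9-18.7=3.2$.
Hence
\begin{equation}
\frac{I_4}{I_A}\geq1+\frac{60.3+3.2}{2\times21.5}>2.47,
\end{equation}
and the uncertainty falls by at least $36\%$.

The range resolution is the least certain detector input.
Ref.\ \cite{Chatterjee} describes it only as somewhat better than the curvature resolution.
For $\epsilon_R=0.08$, the total of 94.4 becomes 86.5, and the leading order reduction relative to scheme B is $15\%$.
With no use of range at all, the binning in $1/p$ still gives $11\%$.

\subsection{Comparison with published forecasts}
\label{sec:published}

The first four rows of table \ref{tab:sums} can be checked against table \ref{tab:pub}.
The model gives $6.9\%$, $6.1\%$, $4.8\%$ and $3.6\%$, where the published values are $9.8\%$, $7.3\%$, $4.0\%$ and $2.57\%$.
The order is reproduced, but the values differ by up to $40\%$.
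The model is more optimistic than the full reconstruction and less optimistic than the smeared analysis, and it underestimates the benefit of hits in both.
It suggests that the momentum binning accounts for a substantial part of the gap between refs.\ \cite{MI} and \cite{DSU}.

Because of these differences, our absolute value of $2.9\%$ cannot be set directly against the published $2.57\%$.
The like-for-like comparison is that of section \ref{sec:compare}.
To estimate the effect on a published precision $\sigma$, we can either scale $\sigma^{-2}$ by $J_{\rm new}/J_{\rm old}$ or add $J_{\rm new}-J_{\rm old}$ to it.
For ref.\ \cite{MI}, these give $2.1\%$ and $2.3\%$.
For ref.\ \cite{DSU}, they give $3.5\%$ and $3.0\%$.
These four values are extrapolations, and three effects outside the model could make them worse.
\begin{itemize}
\item Earth matter effects modify $P_{\mu\mu}$ for one of the two muon charges, in the region where most of the gain arises.
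\item Real reconstruction has non-Gaussian tails, and fine bins need theory samples with small statistical noise.
The authors of ref.\ \cite{DSU} chose their bins as the best of several trials.
They do not list the alternatives, so we cannot tell whether one resembled scheme C.
\item An error in the absolute energy scale shifts $\Theta$ and is not covered by eq.\ (\ref{eq:I}).
The forecasts of table \ref{tab:pub} omit it as well.
\end{itemize}

\section{Conclusion}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
3-variable & \multicolumn{2}{c|}{Reduction of uncertainty in the model} & \multicolumn{2}{c|}{10-year precision}\\
\cline{2-5}
baseline & Leading order & All orders & Published & Extrapolated\\
\hline
Ref.\ \cite{DSU} & $52\%$ & $\geq36\%$ & $7.3\%$ & $(3.0-3.5)\%$\\
Ref.\ \cite{MI} & $18\%$ & $\geq10\%$ & $2.57\%$ & $(2.1-2.3)\%$\\
\hline
\end{tabular}
\caption{\label{tab:summary}Effect of the 4-variable analysis on the uncertainty of $\dm$.}
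\end{table}

We obtained a closed expression for the sensitivity of an iron calorimeter to $\dm$ in a model which includes inelasticity, the scattering angle, hit statistics, momentum resolution and binning.
It shows that steep tracks retain information well beyond the first oscillation minimum.
Existing analyses lose much of it through wide momentum bins and the curvature resolution.

Uniform bins in $1/p$ and the range of stopping tracks recover part of this information without any change to the detector.
Within the model, the resulting analysis is more precise than the scheme of the best published forecast for any inputs in which range is measured better than curvature.
Table \ref{tab:summary} gives the size of the gain for our inputs.
It comes on top of the gain from hadron hits.
We claim no improvement for $\sin^2\theta_{23}$.

We have not established these gains with fully reconstructed events, as ref.\ \cite{DSU} did for its $30\%$ result.
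That requires a three flavor GEANT4 study.
The binning part of the prediction can be tested on existing simulated samples, and the range part needs in addition only the hit positions along each track.

\begin{thebibliography}{99}
\bibitem{SK98} Y.~Fukuda et al.\ (Super-Kamiokande), Phys.\ Rev.\ Lett.\ {\bf 81} (1998) 1562.
\bibitem{SK04} Y.~Ashie et al.\ (Super-Kamiokande), Phys.\ Rev.\ Lett.\ {\bf 93} (2004) 101801.
\bibitem{ICAL} S.~Ahmed et al.\ (ICAL), Pramana {\bf 88} (2017) 79, arXiv:1505.07380.
\bibitem{Rebin} K.~R.~Rebin, J.~Libby, D.~Indumathi and L.~S.~Mohan, Eur.\ Phys.\ J.\ C {\bf 79} (2019) 295, arXiv:1804.02138.
\bibitem{Chatterjee} A.~Chatterjee et al., \emph{A simulations study of the muon response of the Iron Calorimeter detector at the India-based Neutrino Observatory}, arXiv:1405.7243.
\bibitem{Devi13} M.~M.~Devi et al., JINST {\bf 8} (2013) P11003, arXiv:1304.5115.
\bibitem{Devi14} M.~M.~Devi, T.~Thakore, S.~K.~Agarwalla and A.~Dighe, JHEP {\bf 10} (2014) 189, arXiv:1406.3689.
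\bibitem{MI} L.~S.~Mohan and D.~Indumathi, \emph{Pinning down neutrino oscillation parameters in the 2--3 sector with a magnetised atmospheric neutrino detector: a new study}, arXiv:1605.04185, tables 2 and 4.
\bibitem{DSU} J.~Datta, B.~Singh and S.~Uma Sankar, \emph{Neutrino oscillation parameter determination at INO-ICAL using track and hit information from GEANT}, arXiv:2111.14184.
\bibitem{HD} \emph{Measurement of atmospheric neutrino oscillations with a high-density detector}, arXiv:hep-ph/9805249.
\bibitem{Blake} A.~S.~T.~Blake, J.~D.~Chapman and M.~A.~Thomson, \emph{A Bayesian technique for improving the sensitivity of the atmospheric neutrino L/E analysis}, arXiv:1208.2899.
\bibitem{Samanta} A.~Samanta et al., \emph{A GEANT-based study of atmospheric neutrino oscillation parameters at INO}, arXiv:hep-ph/0702180.
\bibitem{pulls} M.~C.~Gonzalez-Garcia and M.~Maltoni, Phys.\ Rev.\ D {\bf 70} (2004) 033010.
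\end{thebibliography}

\end{document}
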